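\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rc}{\rtimes_{\alpha,r}}
\newcommand{\tw}{\rtimes^{\sigma}_{\alpha,r}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{LARGE}
\begin{center}
AN ELEMENTARY PROOF OF THE GALOIS CORRESPONDENCE FOR CROSSED PRODUCTS OF UNITAL SIMPLE C$^*$-ALGEBRAS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\end{LARGE}
\bigskip

\begin{abstract}
Cameron and Smith proved that, for an outer and possibly twisted action of a discrete group $G$ on a unital simple C$^*$-algebra $A$, the C$^*$-algebras lying between $A$ and the reduced crossed product correspond bijectively to the subgroups of $G$. We give a short self-contained proof. The required averaging estimate is obtained by taking the element of least norm in a closed convex set. Simplicity of $A$ allows the parallelogram law to produce this element in the operator norm, just as it does in a Hilbert space.
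\end{abstract}

\noindent 2020 AMS Classification: 46L55, 46L40

\section{Introduction}\label{intro}

The reduced crossed product $A\rc G$ combines a C$^*$-algebra $A$ and an action $\alpha$ of a discrete group $G$ into a single algebra, and one would like to read off the group from the inclusion $A\subseteq A\rc G$. Every subgroup $H$ supplies an intermediate C$^*$-algebra $A\rc H$, and a \emph{Galois correspondence} is the assertion that each intermediate C$^*$-algebra arises from exactly one subgroup. For outer actions on factors, results of this kind go back to Choda \cite{Cho} and to Izumi, Longo and Popa \cite{ILP}. For C$^*$-algebras, abelian groups were studied by Landstad, Olesen and Pedersen \cite{LOP} and finite groups by Izumi \cite{Iz}. Cameron and Smith \cite[Theorems 3.5 and 4.4]{CS} then established the correspondence for all outer actions of discrete groups on unital simple C$^*$-algebras, with or without a twisting cocycle. The purpose of this paper is to prove both of their theorems by elementary means.

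The difficulty lies in converting the algebraic hypothesis of outerness into a norm estimate. In \cite{CS} this is done in $A^{**}$, one central summand at a time, using direct integrals, a theorem of Haagerup and Zsid\'o \cite{HZ}, and Sakai's theorem on derivations \cite{Sak}. Several other proofs have appeared since. An argument of Popa, based on \cite{Po} and recorded by R{\o}rdam in \cite[Section 5]{Ro1}, averages over the unitary group of $A$. R{\o}rdam \cite{Ro2} developed this into a short proof for actions with a strong averaging property, and also showed that outer automorphisms can fail to have that property. Kennedy and Ursu \cite{KU} recover the theorem for all outer actions from injective envelopes and a refinement of Magajna's separation theorem. Most recently, Kwa\'sniewski and Meyer \cite{KM} have used the same separation method, together with aperiodicity, to extend the correspondence to nonunital algebras and Fell bundles, a generality that we do not pursue. These last two proofs depend on the fact that outer automorphisms of simple C$^*$-algebras are properly outer, or aperiodic, which comes from the spectral theory of automorphisms developed by Olesen \cite{Ole} and Kishimoto \cite{Ki,Ki2}.

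We use none of these results. Suppose that a unitary $u$ implements an automorphism of $A$, and that $K\subseteq Au$ is a closed convex set, invariant under the maps $z\mapsto\sum a_i^*za_i$ where $a_i\in A$ and $\sum a_i^*a_i=1$. If $r$ is the distance from $0$ to $K$, then simplicity of $A$ improves the scalar inequality $\|z\|\geq r$ on $K$ to the operator inequality $z^*z\geq r^21$. With this in hand, the parallelogram law shows that $K$ has a unique element of least norm. Uniqueness forces this element to commute with $A$, and so it is $0$ when the automorphism is outer. Finding a fixed point by minimizing a Hilbert space norm is a classical device, going back at least to Birkhoff \cite{Bir} and used constantly with the trace norm in finite von Neumann algebras. Our contribution is the observation that it works here in the operator norm, which we have not found in the literature. The passage from averaging to the Galois correspondence follows the pattern of \cite{CS} and of the arguments of Popa and R{\o}rdam cited above.

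The paper is arranged as follows. Section \ref{prelim} contains the least norm argument, Lemma \ref{fixed}. In Section \ref{main} we deduce the averaging estimate in Proposition \ref{average} and the Galois correspondence in Theorem \ref{galois}. The proofs there rely only on relations that survive the introduction of a cocycle, so the twisted case, Theorem \ref{twisted} of Section \ref{tcp}, needs no untwisting. The only prerequisites are the continuous functional calculus and the basic properties of positive operators.

\section{Preliminary lemmas}\label{prelim}

Throughout this section, $C$ is a unital C$^*$-algebra and $A\subseteq C$ is a simple C$^*$-subalgebra containing the unit of $C$. We recall two standard facts. Since the closure of a proper ideal in a unital Banach algebra is proper, every nonzero two sided ideal of $A$, closed or not, contains $1$. In particular, nonzero central elements are invertible, so the center of $A$ is $\mathbb{C}1$.

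\begin{defn}\label{defav}
An \emph{$A$-average} is a map $\Phi:C\to C$ of the form
\begin{equation}\label{av.1}
\Phi(x)=\sum_{i=1}^n a_i^*xa_i,\qquad\text{where } a_i\in A \text{ and } \sum_{i=1}^n a_i^*a_i=1.
\end{equation}
\end{defn}

Compositions and convex combinations of $A$-averages are again $A$-averages, and conjugation by a unitary of $A$ is an example. Each $A$-average is unital and positive, and maps every $A$-bimodule in $C$ into itself. Expanding the positive element $\sum_i(xa_i-a_i\Phi(x))^*(xa_i-a_i\Phi(x))$ gives the Kadison--Schwarz inequality
\begin{equation}\label{av.2}
\Phi(x)^*\Phi(x)\leq\Phi(x^*x),\qquad x\in C,
\end{equation}
which also shows that $\Phi$ is contractive.

Our first lemma is a familiar consequence of simplicity. It says that a positive element of $A$ can be averaged down to the bottom of its spectrum.

\begin{lem}\label{bottom}
If $h\in A$ is positive and $t>\min\mathrm{sp}(h)$, then there is an $A$-average $\Phi$ such that $\Phi(h)\leq t1$.
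\end{lem}

\begin{proof}
Let $d$ be the positive part of $t1-h$. By the functional calculus, $d\neq0$ and $dhd\leq td^2$. Simplicity gives $b_i,c_i\in A$, $1\leq i\leq n$, with $\sum_i b_idc_i=1$. Thus $RS=1$, where $R$ is the row with entries $b_i$ and $S$ is the column with entries $dc_i$. Since $1=S^*R^*RS\leq\|R\|^2S^*S$, the element $s=S^*S=\sum_i c_i^*d^2c_i$ is invertible. The elements $a_i=dc_is^{-1/2}$ then satisfy $\sum_i a_i^*a_i=1$ and
\[
\sum_{i=1}^n a_i^*ha_i=s^{-1/2}\Big(\sum_{i=1}^n c_i^*dhdc_i\Big)s^{-1/2}\leq t1.\qedhere
\]
\end{proof}

The next lemma is the heart of the paper.

\begin{lem}\label{fixed}
Let $K\subseteq C$ be a nonempty norm closed convex set that is invariant under all $A$-averages, and suppose that $z^*z\in A$ for every $z\in K$. Then $K$ has a unique element of least norm, and this element commutes with $A$.
\end{lem}

\begin{proof}
Let $r=\inf\{\|z\|:z\in K\}$. Given $z\in K$ and $t>\min\mathrm{sp}(z^*z)$, Lemma \ref{bottom} provides an $A$-average $\Phi$ with $\Phi(z^*z)\leq t1$. Since $\Phi(z)\in K$, it follows from \eqref{av.2} that
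\[
r^2\leq\|\Phi(z)\|^2\leq\|\Phi(z^*z)\|\leq t.
\]
Letting $t$ decrease to $\min\mathrm{sp}(z^*z)$, we obtain
\begin{equation}\label{fixed.1}
z^*z\geq r^21,\qquad z\in K.
\end{equation}
Now let $y,z\in K$, and apply \eqref{fixed.1} to $m=(y+z)/2\in K$. The parallelogram law gives
\[
0\leq (y-z)^*(y-z)=2y^*y+2z^*z-4m^*m\leq\big(2\|y\|^2+2\|z\|^2-4r^2\big)1,
\]
and hence
\begin{equation}\label{fixed.2}
\|y-z\|^2\leq 2\|y\|^2+2\|z\|^2-4r^2,\qquad y,z\in K.
\end{equation}
By \eqref{fixed.2}, a sequence in $K$ whose norms tend to $r$ is Cauchy, and its limit $z_0$ is the only element of $K$ of norm $r$. For each unitary $v\in A$, the element $v^*z_0v$ lies in $K$ and has norm $r$, so it equals $z_0$. As $A$ is spanned by its unitaries, $z_0$ commutes with $A$.
\end{proof}

\section{Main crossed product results}\label{main}

We begin with the averaging estimate. When $u$ implements $\alpha$, the map \eqref{av.1} sends $au$ to $\big(\sum_i a_i^*a\alpha(a_i)\big)u$, so the following is a reformulation of \cite[Proposition 3.1]{CS}.

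\begin{pro}\label{average}
Let $A$ be a simple C$^*$-subalgebra of a unital C$^*$-algebra $C$, containing its unit. Let $u\in C$ be a unitary such that $uAu^*=A$ and $\Ad u$ restricts to an outer automorphism of $A$. For each $x\in Au$ and $\delta>0$, there is an $A$-average $\Phi$ with $\|\Phi(x)\|<\delta$.
\end{pro}

\begin{proof}
The space $Au=uA$ is a norm closed $A$-bimodule, and $z^*z,zz^*\in A$ for all $z\in Au$. Let $K\subseteq Au$ be the norm closure of $\{\Phi(x):\Phi\text{ is an $A$-average}\}$. This set is convex and invariant under $A$-averages, so by Lemma \ref{fixed} it contains an element $z_0=au$, $a\in A$, that commutes with $A$. Then $z_0^*z_0$ and $z_0z_0^*$ are central in $A$, so both equal $\|z_0\|^21$. If $z_0$ were nonzero, then $w=a/\|z_0\|$ would be a unitary in $A$ with $wu$ commuting with $A$. This would give $ubu^*=w^*bw$ for all $b\in A$, contrary to outerness. Thus $0=z_0\in K$.
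\end{proof}

Now let $\alpha$ be an action of a discrete group $G$ on a unital C$^*$-algebra $A\subseteq\B(\Hil)$ containing the identity operator. We let $A$ act faithfully on $\Hil\otimes\ell^2(G)$, and define unitaries $u_g$ on this space, by
\begin{equation}\label{cp.1}
a(\xi\otimes\delta_t)=\alpha_{t^{-1}}(a)\xi\otimes\delta_t,\qquad u_g(\xi\otimes\delta_t)=\xi\otimes\delta_{gt}.
\end{equation}
These operators generate the C$^*$-algebra $A\rc G$. Write $\U(A)$ for the unitary group of $A$, and $P_t$ for the projection onto $\Hil\otimes\delta_t$. The $P_t$ are pairwise orthogonal with sum $1$, and for $a\in A$ and $g,h,t\in G$ we have
\begin{gather}
u_e=1,\qquad u_gau_g^*=\alpha_g(a),\qquad u_gu_h\in\U(A)u_{gh},\label{cp.2}\\
aP_t=P_ta,\qquad u_gP_t=P_{gt}u_g.\label{cp.3}
\end{gather}
Of course $u_gu_h=u_{gh}$ here, but with Section \ref{tcp} in mind, the proofs of the next three results use only \eqref{cp.2} and \eqref{cp.3}.

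By \eqref{cp.2}, $(Au_g)(Au_h)=Au_{gh}$ and $(Au_g)^*=Au_{g^{-1}}$. Thus, for a subgroup $H\subseteq G$, the norm closed span of $\{Au_h:h\in H\}$ is a C$^*$-algebra, which we identify in the usual way with $A\rc H$. For a right coset $c=Ht$, put $P_c=\sum_{s\in c}P_s$. Taking the block diagonal part,
\begin{equation}\label{cp.4}
E_H(x)=\sum_{c\in H\backslash G}P_cxP_c,
\end{equation}
defines a contractive $A$-bimodule map on $\B(\Hil\otimes\ell^2(G))$, the sum converging strongly. The set $gc$ equals $c$ when $g\in H$ and is disjoint from $c$ otherwise. So, by \eqref{cp.3}, $E_H$ fixes $Au_g$ pointwise for $g\in H$ and annihilates it for $g\notin H$. Consequently $E_H$ maps $A\rc G$ onto $A\rc H$. We write $E$ for $E_{\{e\}}$, and define the Fourier coefficients of $x\in A\rc G$ by $x_g=E(xu_g^*)\in A$. These depend continuously on $x$, and for a finite sum $x=\sum_g a_gu_g$ they are the elements $a_g$.

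The following lemma is standard, and we include its proof for completeness.

\begin{lem}\label{support}
Let $H$ be a subgroup of $G$. An element $x\in A\rc G$ belongs to $A\rc H$ if and only if $x_g=0$ for all $g\notin H$.
\end{lem}

\begin{proof}
Necessity follows from the continuity of $x\mapsto x_g$. For the converse, note that
\begin{equation}\label{support.1}
P_{gt}\,x\,P_t=x_gu_gP_t,\qquad g,t\in G.
\end{equation}
This holds for finite sums by \eqref{cp.3}, and then for all $x\in A\rc G$ by continuity. If $x_g=0$ for $g\notin H$, then \eqref{support.1} shows that $P_sxP_t=0$ whenever $Hs\neq Ht$. Thus $x=E_H(x)\in A\rc H$.
\end{proof}

\begin{pro}\label{bimodule}
Suppose that $A$ is unital and simple, and that $\alpha_g$ is outer for every $g\neq e$.
\begin{itemize}
\item[\rm(i)] If $x\in A\rc G$ satisfies $E(x)=0$ and $\delta>0$, then there is an $A$-average $\Phi$ with $\|\Phi(x)\|<\delta$.
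\item[\rm(ii)] Let $X\subseteq A\rc G$ be a norm closed $A$-bimodule and let $g\in G$. If $x_g\neq0$ for some $x\in X$, then $u_g\in X$.
\end{itemize}
\end{pro}

\begin{proof}
(i) Approximate $x$ within $\delta/4$ by a finite sum and discard its term in $A$, which has norm less than $\delta/4$ since $E(x)=0$. This gives $y=y_1+\cdots+y_n$ with $y_j\in Au_{g_j}$, $g_j\neq e$, and $\|x-y\|<\delta/2$. Each $Au_{g_j}$ is invariant under $A$-averages, so Proposition \ref{average} lets us choose $A$-averages $\Phi_1,\ldots,\Phi_n$ in succession so that
\[
\|\Phi_j\circ\cdots\circ\Phi_1(y_j)\|<\delta/(2n),\qquad 1\leq j\leq n.
\]
Since these maps are contractive, $\Phi=\Phi_n\circ\cdots\circ\Phi_1$ satisfies $\|\Phi(y)\|\leq\delta/2$, and so $\|\Phi(x)\|<\delta$.

\medskip

\noindent (ii) Since $u_g$ normalizes $A$, the space $Y=Xu_g^*$ is a norm closed $A$-bimodule. Then $E(Y)$ is a two sided ideal of $A$ containing $x_g\neq0$, so there is $y\in Y$ with $E(y)=1$. For each $A$-average $\Phi$ we have $\Phi(y)\in Y$ and $\Phi(y)-1=\Phi(y-1)$, and by (i) the latter can be made arbitrarily small. Hence $1\in Y$, which means that $u_g\in X$.
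\end{proof}

\begin{thm}[Cameron--Smith]\label{galois}
Let $\alpha$ be an action of a discrete group $G$ on a unital simple C$^*$-algebra $A$, with $\alpha_g$ outer for every $g\neq e$. Then $H\mapsto A\rc H$ is a bijection from the set of subgroups of $G$ onto the set of C$^*$-algebras $B$ with $A\subseteq B\subseteq A\rc G$.
\end{thm}

\begin{proof}
By Lemma \ref{support}, $u_g\in A\rc H$ precisely when $g\in H$, so the map is injective. Given an intermediate C$^*$-algebra $B$, let $H=\{g\in G:Au_g\subseteq B\}$. This is a subgroup by \eqref{cp.2}, and $A\rc H\subseteq B$. If $x\in B$ and $x_g\neq0$, then $u_g\in B$ by Proposition \ref{bimodule} (ii), so $g\in H$. Lemma \ref{support} now shows that $x\in A\rc H$, and thus $B=A\rc H$.
\end{proof}

We end the section by noting that two results on which earlier work relied come out of the argument instead of going into it.

\begin{rem}\label{conseq}
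(i) \quad Under the hypotheses of Theorem \ref{galois}, a nonzero closed ideal of $A\rc G$ contains an element with a nonzero Fourier coefficient, by \eqref{support.1}. It therefore contains a unitary, by Proposition \ref{bimodule} (ii). This gives an elementary proof of the unital case of Kishimoto's theorem \cite{Ki} that $A\rc G$ is simple. The same deduction from the bimodule statement is made in \cite{CS}.

\medskip

\noindent (ii) \quad Sakai's theorem enters \cite[Lemma 2.3]{CS} to show that if a unitary $u$ normalizes $A$ and $\|1+au\|<1$ for some $a\in A$, then $\Ad u$ is inner on $A$. This is immediate from Proposition \ref{average}, because $\|1+au\|\geq\|1+\Phi(au)\|$ for every $A$-average $\Phi$.
\end{rem}

\section{Twisted crossed products}\label{tcp}

We adopt the conventions of \cite[Section 4]{CS}. A twisted dynamical system $(A,G,\alpha,\sigma)$ consists of a unital C$^*$-algebra $A\subseteq\B(\Hil)$, a discrete group $G$, and maps $\alpha:G\to\mathrm{Aut}(A)$ and $\sigma:G\times G\to\U(A)$ such that, for $r,g,h\in G$,
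\begin{gather}
\alpha_g\alpha_h=\Ad\sigma(g,h)\circ\alpha_{gh},\qquad\sigma(e,g)=\sigma(g,e)=1,\label{tw.1}\\
\alpha_r(\sigma(g,h))\,\sigma(r,gh)=\sigma(r,g)\,\sigma(rg,h).\label{tw.2}
\end{gather}
The reduced twisted crossed product $A\tw G$ is generated by $A$, acting on $\Hil\otimes\ell^2(G)$ as in \eqref{cp.1}, and by the unitaries
\begin{equation}\label{tw.3}
u_g(\xi\otimes\delta_t)=\sigma((gt)^{-1},g)\xi\otimes\delta_{gt}.
\end{equation}
For a subgroup $H$, we again identify $A\tw H$ with the norm closed span of $\{Au_h:h\in H\}$.

\begin{thm}[Cameron--Smith]\label{twisted}
Let $(A,G,\alpha,\sigma)$ be a twisted dynamical system in which $A$ is unital and simple and $\alpha_g$ is outer for every $g\neq e$. Then $H\mapsto A\tw H$ is a bijection from the set of subgroups of $G$ onto the set of C$^*$-algebras $B$ with $A\subseteq B\subseteq A\tw G$.
\end{thm}

\begin{proof}
We need only verify \eqref{cp.2} and \eqref{cp.3}. The relations \eqref{cp.3} and $u_e=1$ are clear from the definitions. With $r=(gt)^{-1}$, so that $rg=t^{-1}$, \eqref{tw.1} gives
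\begin{align*}
u_ga(\xi\otimes\delta_t)&=\sigma(r,g)\alpha_{rg}(a)\xi\otimes\delta_{gt}\\
&=\alpha_r(\alpha_g(a))\sigma(r,g)\xi\otimes\delta_{gt}=\alpha_g(a)u_g(\xi\otimes\delta_t).
\end{align*}
With $r=(ght)^{-1}$, so that $rg=(ht)^{-1}$, \eqref{tw.2} gives
\begin{align*}
u_gu_h(\xi\otimes\delta_t)&=\sigma(r,g)\sigma(rg,h)\xi\otimes\delta_{ght}\\
&=\alpha_r(\sigma(g,h))\sigma(r,gh)\xi\otimes\delta_{ght}=\sigma(g,h)u_{gh}(\xi\otimes\delta_t).
\end{align*}
Thus $u_gau_g^*=\alpha_g(a)$ and $u_gu_h=\sigma(g,h)u_{gh}$, which proves \eqref{cp.2}. The construction of $E_H$ and the proofs of Lemma \ref{support}, Proposition \ref{bimodule} and Theorem \ref{galois} now apply word for word.
\end{proof}

\end{document}
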